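\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{A finite formula for $\alpha$-invariants of del Pezzo orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global inequality for anticanonical $\QQ$-divisors on rational surfaces. It gives an explicit finite formula for the $\alpha$-invariant of every del Pezzo surface with quotient singularities whose $\alpha$-invariant is at most one. This covers all such surfaces outside a bounded family, with no restriction on the degree, the Picard rank or the singularities.
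\end{abstract}

\maketitle

Throughout, surfaces are complex, normal and projective.

\section{Introduction}
\label{section:intro}

Let $X$ be a del Pezzo orbifold, that is, a surface with quotient singularities such that $-K_X$ is ample. Write $\mathrm{c}(X,D)$ for the log canonical threshold of a divisor or a linear system $D$, and put
$$
\lct_n(X)=\inf\Big\{\mathrm{c}\big(X,\tfrac1nD\big)\ \Big|\ D\in|-nK_X|\Big\},\qquad
\lct(X)=\inf_{n\in\mathbb{N}}\lct_n(X),
$$
where $\inf\varnothing=+\infty$. Using pencils in $|-nK_X|$ instead of divisors, one obtains the numbers $\lct_{n,2}(X)$. The number $\lct(X)$ is the algebraic form of Tian's $\alpha$-invariant.

\begin{theorem}[{\cite{Ti87}, \cite{DeKo}}]
If $\lct(X)>2/3$, then $X$ is K\"ahler--Einstein.
\end{theorem}

\begin{conjecture}[{\cite[Question~1]{Ti90}}]
\label{conjecture:Tian}
One has $\lct(X)=\lct_n(X)$ for some $n$.
\end{conjecture}

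Birkar proved this, in every dimension, when $\lct(X)\leqslant1$ (see \cite[Theorem~1.7]{Bi21}). Moreover, the function $\min\{\lct(X),1\}$ is constructible in families \cite{BLX}. These results do not give the value of $\lct(X)$.

The value is known when $X$ has at most Du Val singularities. It was found in \cite{Ch08} and \cite{PW} if $X$ is smooth or $K_X^2\geqslant2$, and Cheltsov and Kosta settled the last case.

\begin{theorem}[{\cite[Theorem~1.26]{CK}}]
\label{theorem:CK}
Let $X$ be a del Pezzo surface with Du Val singularities and $K_X^2=1$. Then
$$
\lct(X)=\left\{\aligned
&1/3\ \text{if $X$ has a point $\mathbb{D}_8$},\\
&2/5\ \text{if $X$ has a point $\mathbb{D}_7$},\\
&1/2\ \text{if $X$ has a point $\mathbb{A}_8$},\\
&1/2\ \text{or}\ 3/5\ \text{if $X$ has a point $\mathbb{A}_7$},\\
&2/3\ \text{if $X$ has a point $\mathbb{A}_5$ or $\mathbb{A}_6$},\\
&\min\{\lct_1(X),4/5\}\ \text{if $X$ has a point $\mathbb{A}_4$},\\
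&\lct_1(X)\ \text{otherwise}.
\endaligned\right.
$$
In the case $\mathbb{A}_7$ the value is $1/2$ exactly when the branch curve of the double cover $X\to\PP(1,1,2)$ is reducible.
\end{theorem}

The K\"ahler--Einstein problem for Du Val surfaces has since been solved in \cite{OSS}, and their $\delta$-invariants have been computed (see \cite{De}). For other quotient singularities, $\alpha$-invariants have been computed family by family, mostly for weighted hypersurfaces and complete intersections (see \cite{CPS}, \cite{KP}, \cite{LW}).

Our purpose is to remove both hypotheses of Theorem~\ref{theorem:CK}. Since there are infinitely many families of del Pezzo orbifolds, the table is replaced by a formula. We need some notation to state it.

For a prime divisor $E$ over $X$, let $A(E)$ be its log discrepancy, so that $A(E)=1$ if $E$ is a curve on $X$. Let $T(E)$ be the supremum of $\ord_E(D)$ over all effective $D\sim_\QQ-K_X$. Then
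$$
\lct(X)=\inf_E\frac{A(E)}{T(E)}.
$$

Start with the minimal resolution of $X$. If two exceptional curves $E$ and $E'$ meet and $A(E)+A(E')<1/2$, blow up their common point, and repeat. This stops, because only finitely many divisors have log discrepancy less than $1/2$. Denote the result by $\pi\colon\bar X\to X$, and put $L=-\pi^*K_X$. For instance, $\bar X$ is the minimal resolution if $4K_X$ is Cartier.

If $\mathrm{rk}\,\Pic(\bar X)\leqslant2$, then $X$ is $\PP^1\times\PP^1$, $\mathbb{F}_1$ or $\PP(1,1,n)$, and $\lct(X)=\lct_1(X)$ is equal to $1/2$, $1/3$ or $1/(n+2)$, respectively. We exclude these toric surfaces from now on.

Let $\mathcal{N}$ be the set of negative curves on $\bar X$. It is finite, and it consists of the $\pi$-exceptional curves and the $(-1)$-curves. For $E\in\mathcal{N}$, put
$$
t(E)=\max\Big\{x_E\ \Big|\ L\equiv\sum_{C\in\mathcal{N}}x_CC,\ x_C\geqslant0\Big\}.
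$$
A \emph{triple} $(E,E',F)$ consists of two curves $E,E'\in\mathcal{N}$ and a nef class $F\in\Pic(\bar X)$ such that
$$
F^2=0,\qquad K_{\bar X}\cdot F=-2,\qquad E\cdot E'=E\cdot F=E'\cdot F=1.
$$
There are finitely many triples. For each of them, put
$$
t(E,E',F)=\max\Big\{x_E+x_{E'}+y\ \Big|\ L\equiv yF+\sum_{C\in\mathcal{N}}x_CC,\ y\geqslant0,\ x_C\geqslant0\Big\}.
$$
Finally, put
$$
\lambda(X)=\min\Bigg\{\min_{E\in\mathcal{N}}\frac{A(E)}{t(E)},\ \min_{(E,E',F)}\frac{A(E)+A(E')}{t(E,E',F)}\Bigg\}.
$$
Thus $\lambda(X)$ is a rational number, given by finitely many linear programs in the lattice $\Pic(\bar X)$.

\begin{theorem}
\label{theorem:main}
For every del Pezzo orbifold $X$ as above, one has
$$
\min\big\{\lct(X),1\big\}=\min\big\{\lct_1(X),\ \lambda(X),\ 1\big\}.
$$
If $\lct(X)<1$, then $\lct(X)=A(G)/T(G)$ for a prime divisor $G$ of one of the following types:
\begin{itemize}
\item[(A)] $G\in\mathcal{N}$, and $T(G)=t(G)$;
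\item[(B)] $G$ is the exceptional curve of the blow up of $E\cap E'$ for a triple $(E,E',F)$ with $t(E)>A(E)$, and
$$
A(G)=A(E)+A(E'),\qquad T(G)=t(E,E',F)<A(G)+1;
$$
\item[(C)] $G$ is obtained from $\bar X$ by one, two or three blow ups, and
$$
T(G)=A(G)+1=\ord_G(D)
$$
for some $D\in|-K_X|$. In this case $A(G)/T(G)=1/a+1/b$ for some integers $a,b\geqslant2$, and $X$ has at most one singular point that is not Du Val.
\end{itemize}
\end{theorem}

Surfaces with $\lct(X)>1$ are exceptional, so they form a bounded family (see \cite{Sh}, \cite{Bi19}). Theorem~\ref{theorem:main} computes the $\alpha$-invariants of all the others.

\begin{corollary}
\label{corollary:anticanonical}
If $|-K_X|\neq\varnothing$, then $\lct(X)=\min\{\lct_1(X),\lambda(X)\}$.
\end{corollary}

This applies to every del Pezzo orbifold that is $\QQ$-Gorenstein smoothable, and in particular to all surfaces with Du Val singularities and all surfaces of index two.

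\begin{corollary}
\label{corollary:lattice}
The number $\lambda(X)$ depends only on the lattice $\Pic(\bar X)$, the class $K_{\bar X}$ and the classes of the $\pi$-exceptional curves. Hence, in an equisingular family, $\min\{\lct(X),1\}$ can vary only through $\lct_1(X)$. It is constant if the surfaces have at least two singular points that are not Du Val.
\end{corollary}

\begin{corollary}
\label{corollary:weakly-exceptional}
One has $\lct(X)\geqslant1$ if and only if $\lct_1(X)\geqslant1$ and $t(E)\leqslant A(E)$ for every $E\in\mathcal{N}$.
\end{corollary}

\begin{example}
\label{example:degree-one}
Let $X$ be as in Theorem~\ref{theorem:CK}, with exceptional curves $E_1,\ldots,E_m$. The classes $e$ with $e^2=K_{\bar X}\cdot e=-1$ are the sums of $-K_{\bar X}$ and a root of $K_{\bar X}^\perp\cong\mathbb{E}_8$. So $t(E_k)$ is the largest $x_k$ such that a non-negative combination $\sum x_iE_i$ lies in the convex hull of the $240$ roots. Also $t(C)\leqslant L^2/(L\cdot C)=1$ for every $(-1)$-curve $C$. We do not repeat the computations of \cite{CK}, but they show that all three types are needed:
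\begin{itemize}
\item the values in the first five lines of Theorem~\ref{theorem:CK} are attained by curves $E_k$, which have type (A);
\item if $\mathrm{Sing}(X)$ is one point $\mathbb{A}_4$, then $t(E_k)\leqslant6/5$ and $\lct_1(X)\geqslant5/6$, so that only type (B) gives the value $4/5$;
\item if $X$ is smooth and $|-K_X|$ contains a cuspidal curve, then only type (C) gives the value $5/6$.
\end{itemize}
\end{example}

\begin{remark}
\label{remark:exceptional}
The truncation at $1$ cannot be removed from Theorem~\ref{theorem:main}. Quasismooth hypersurfaces of degree $18$ in $\PP(2,3,5,9)$ form one equisingular family with $|-K_X|=\varnothing$, but $\lct(X)$ takes both values $2$ and $11/6$ in this family \cite{CPS}. We have no formula when $\lct(X)>1$, and we do not settle Conjecture~\ref{conjecture:Tian} for such surfaces.
\end{remark}

Cheltsov and Kosta also proved that $\lct_{n,2}(X)>2/3$ for all $n$ if $K_X^2=1$ and $X$ has only points $\mathbb{A}_1,\ldots,\mathbb{A}_6$ (see \cite[Theorem~1.20]{CK}, and \cite{Shi} for cubic surfaces). These surfaces have $\lct(X)\geqslant2/3$, and that alone is enough.

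\begin{theorem}
\label{theorem:pencils}
Let $X$ be a del Pezzo orbifold with $1/2<\lct(X)<1$. Then $\lct_{n,2}(X)>\lct(X)$ for every $n\in\mathbb{N}$.
\end{theorem}

The bound $1/2$ is sharp, as $\PP^1\times\PP^1$ shows.

The proofs in \cite{CK} rest on a local inequality, which is applied to each singularity type in turn. We use the following global inequality instead. Let $G$ be a prime divisor over $X$. Starting from $\bar X$, blow up the centre of $G$ until it becomes a curve. Denote the resulting surface by $W_G$, and the number of blow ups by $N(G)$.

\begin{theorem}
\label{theorem:inequality}
Suppose that $N(G)\geqslant1$ and $T(G)>A(G)$. If $G$ is not of type (B) or (C), then $W_G$ contains a curve $E\neq G$ such that
$$
\frac{T(E)}{A(E)}\geqslant\frac{T(G)}{A(G)}.
$$
\end{theorem}

To prove it, we take an anticanonical $\QQ$-divisor on $W_G$ in which $G$ has the largest possible coefficient, and we modify it using the Riemann--Roch theorem. Such divisors are tigers in the sense of \cite{KM}; on smooth surfaces of low degree, tigers were studied in \cite{CPW}. Our modifications are related to the convexity trick of \cite[Remark~2.1]{CK}. The use of adjoint linear systems to detect rational trees is classical in the theory of open surfaces \cite{Mi}. The fibration in the proof of Theorem~\ref{theorem:pencils} is analogous to the one in \cite{Fu} and \cite[Section~3]{LZ}.

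The rest of the paper is arranged as follows:
\begin{itemize}
\item Section~\ref{section:preliminaries} contains basic facts about anticanonical $\QQ$-divisors;
\item Section~\ref{section:inequality} contains the proof of Theorem~\ref{theorem:inequality};
\item Section~\ref{section:formula} derives Theorem~\ref{theorem:main} and its corollaries;
\item Section~\ref{section:pencils} contains the proof of Theorem~\ref{theorem:pencils};
\item Section~\ref{section:examples} evaluates the formula for two infinite series of surfaces.
\end{itemize}

\section{Preliminaries}
\label{section:preliminaries}

For a prime divisor $E$ over $X$, put
$$
\kappa(E)=T(E)-A(E).
$$
Fix a prime divisor $G$ over $X$. Put $W=W_G$, and let $f\colon W\to X$ be the natural morphism. A curve on $W$ is called \emph{exceptional} if $f$ contracts it. The surface $W$ is smooth and rational, and the exceptional curves form a simple normal crossing divisor. We have
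$$
K_W+B_W=f^*K_X,\qquad B_W=\sum_E\big(1-A(E)\big)E,
$$
and the corresponding divisor $B_{\bar X}$ on $\bar X$ is effective.

If a curve $E$ is obtained by blowing up a point $q$, then
\begin{equation}
\label{equation:blow-up}
A(E)=2-\sum_{E'\ni q}\big(1-A(E')\big),
\end{equation}
where the sum has at most two non-zero terms. So log discrepancies increase along the blow ups $W\to\bar X$, and the first one is at least $1/2$ by the construction of $\bar X$. Curves on $\bar X$ have log discrepancy at most $1$. Therefore, if $N(G)\geqslant1$, then
\begin{equation}
\label{equation:half}
A(E)\leqslant2A(G)\quad\text{for every curve $E\subset W$}.
\end{equation}

\begin{lemma}
\label{lemma:coefficient}
Let $\Delta\equiv-K_W$ be an effective $\QQ$-divisor, and put $D=f_*\Delta$. Then $D\sim_\QQ-K_X$ and $\Delta=B_W+f^*D$. Every curve $E\subset W$ has coefficient at most $1+\kappa(E)$ in $\Delta$.
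\end{lemma}

\begin{proof}
Since $W$ is rational, we have $\Delta\sim_\QQ-K_W$. The divisor $\Delta-B_W-f^*D$ is exceptional and numerically trivial, so it is zero. The coefficient of $E$ in $\Delta$ is then $1-A(E)+\ord_E(D)$.
\end{proof}

\begin{theorem}[{\cite{TVV}, \cite[Section~1]{AL}}]
\label{theorem:cone}
Let $S$ be a smooth rational surface such that $-K_S$ is big and $\mathrm{rk}\,\Pic(S)\geqslant3$. Then $S$ has finitely many negative curves, and they generate its pseudoeffective cone.
\end{theorem}

This applies to $\bar X$, because $-K_{\bar X}\equiv L+B_{\bar X}$. In particular, $T(E)=t(E)$ for every $E\in\mathcal{N}$.

\begin{lemma}
\label{lemma:effective}
Let $D\sim_\QQ-K_X$ be an effective $\QQ$-divisor with $\ord_G(D)>A(G)$, and put $\Delta=B_W+f^*D$. Then $\Delta$ is effective and $-K_W$ is big. If $N(G)\geqslant1$, then every curve over the point $f(G)$ is a component of $\Delta$.
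\end{lemma}

\begin{proof}
The divisor $B_{\bar X}+\pi^*D$ is effective. If $N(G)\geqslant1$, it contains every curve over $f(G)$, because $f(G)\in\Supp(D)$. At each of the blow ups $W\to\bar X$, the log pull back of $(X,D)$ is not log canonical at the centre. By induction its boundary is effective, so it has multiplicity greater than $1$ there, and the new curve gets a positive coefficient.

Only the new curves can have negative coefficients in $B_W$. Hence $(1-\epsilon)\Delta+\epsilon B_W$ is effective for small $\epsilon>0$. Adding the big divisor $-\epsilon f^*K_X$ to it gives the class $-K_W$.
\end{proof}

Suppose that $\kappa(G)>0$, and put $\beta=1+\kappa(G)$. An effective $\QQ$-divisor $\Delta\equiv-K_W$ is called \emph{maximal} if $G$ has coefficient $\beta$ in it. By Lemma~\ref{lemma:coefficient}, no larger coefficient is possible. By Lemma~\ref{lemma:effective} and Theorem~\ref{theorem:cone}, the supremum $T(G)$ is attained, and there is a maximal divisor whose components other than $G$ are all negative curves.

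\begin{lemma}
\label{lemma:forest}
Let $\Delta$ be maximal. Then $\Supp(\Delta)$ is a simple normal crossing divisor, its components are rational, and its dual graph has no cycles.
\end{lemma}

\begin{proof}
Let $\Theta$ be the reduced divisor $\Supp(\Delta)$. Suppose that there is $Z\in|K_W+\Theta|$. Then $\Delta+Z-\Theta\equiv0$. For small $\epsilon>0$, the divisor $\Delta+\epsilon(\Delta+Z-\Theta)$ is effective, and $G$ has coefficient at least $\beta+\epsilon(\beta-1)>\beta$ in it. This is impossible.

Since $W$ is rational, we get $h^1(\mathcal{O}_\Theta)=h^0(K_W+\Theta)=0$. Thus every connected subcurve of $\Theta$ has arithmetic genus $0$, which gives the assertion.
\end{proof}

Write $\Gamma\succeq\Gamma'$ if $\Gamma-\Gamma'$ is numerically equivalent to an effective $\QQ$-divisor.

\begin{lemma}
\label{lemma:not-big}
Let $\Delta$ be maximal, and let $M$ be a nef divisor such that $\Delta-\beta G\succeq\epsilon M$ for some $\epsilon>0$. Then $(\Delta-\beta G)\cdot M=0$.
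\end{lemma}

\begin{proof}
Otherwise the divisor $\Delta-\beta G+mM$ has positive square for $m\gg0$, so it is big. Then $\Delta-\beta G$ is big as well. Hence $\Delta-\beta G\succeq\epsilon'G$ for some $\epsilon'>0$, which contradicts Lemma~\ref{lemma:coefficient}.
\end{proof}

\begin{lemma}
\label{lemma:sections}
Let $\Phi$, $S$ and $S'$ be integral divisors on $W$. Suppose that $\Phi$ is nef, $\Phi^2=0$ and $K_W\cdot\Phi=-2$. Suppose that $S$ and $S'$ have arithmetic genus $0$, and that
$$
S\cdot\Phi=S'\cdot\Phi=1,\qquad S\cdot S'=0,\qquad S^2=-n.
$$
Then $S+n\Phi\succeq S'$.
\end{lemma}

\begin{proof}
Put $M=S+n\Phi-S'$. Then $M^2=S'^2-n=K_W\cdot M$, so that $\chi(M)=1$. Moreover $h^2(M)=0$, because $(K_W-M)\cdot\Phi=-2$. Thus $h^0(M)\geqslant1$.
\end{proof}

\section{Global inequality}
\label{section:inequality}

In this section we prove Theorem~\ref{theorem:inequality}. Let $G$ be as in that theorem, and put
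$$
W=W_G,\qquad\kappa=\kappa(G)>0,\qquad\beta=1+\kappa,\qquad\rho=\frac{\kappa}{A(G)}.
$$
We assume that
\begin{equation}
\label{equation:assumption}
\kappa(E)<\rho A(E)\quad\text{for every curve $E\neq G$ on $W$},
\end{equation}
and we have to show that $G$ is of type (B) or (C).

Note that $G$ is a $(-1)$-curve. Fix a maximal divisor $\Delta$ all of whose components are negative curves. We use Lemma~\ref{lemma:forest} freely. For a component $E$ of $\Delta$, let $d(E)$ be its coefficient, and put $n(E)=-E^2\geqslant1$. The other components of $\Delta$ that meet $E$ are called its \emph{neighbours}. The equality $(K_W+\Delta)\cdot E=0$ reads
\begin{equation}
\label{equation:adjunction}
n(E)\big(1-d(E)\big)=2-\sum_{E'}d(E'),
\end{equation}
where $E'$ runs over the neighbours of $E$.

The neighbours of $G$ are called \emph{branches}. By \eqref{equation:adjunction}, their coefficients add up to $2+\kappa$. For a branch $E$, let $\sigma(E)$ be the sum of the coefficients of its neighbours other than $G$. Then
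\begin{equation}
\label{equation:branch}
n(E)\big(1-d(E)\big)=1-\kappa-\sigma(E).
\end{equation}

Every exceptional curve $E$ that meets $G$ is a branch, by Lemma~\ref{lemma:effective}. It has $n(E)\geqslant2$, since it was negative before the last blow up. Call a set of branches \emph{full} if it contains all exceptional branches. By \eqref{equation:blow-up}, we have $A(G)=A(R)+1$ if $\{R\}$ is full, and $A(G)=A(R)+A(Q)$ if $\{R,Q\}$ is full. So \eqref{equation:assumption} gives
\begin{equation}
\label{equation:full}
\left\{\aligned
&\kappa(R)<\kappa\ \text{if $\{R\}$ is full},\\
&\kappa(R)+\kappa(Q)<\kappa\ \text{if $\{R,Q\}$ is full}.
\endaligned\right.
\end{equation}

Since $\kappa(E)\geqslant d(E)-1$ by Lemma~\ref{lemma:coefficient}, it follows that there are at least three branches.

Given three branches $E_1$, $E_2$, $E_3$, put
$$
\Theta=2G+E_1+E_2+E_3.
$$
Then $K_W+\Theta$ has degree $0$ on every component of $\Theta$. So $\chi(K_W+\Theta)=1$, and clearly $h^2(K_W+\Theta)=0$. Hence there is an effective divisor
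\begin{equation}
\label{equation:Z}
Z\sim K_W+\Theta.
\end{equation}

\begin{lemma}
\label{lemma:type-C}
If $\kappa\geqslant1$, then $G$ is of type (C).
\end{lemma}

\begin{proof}
By \eqref{equation:branch}, every branch has coefficient at least $1$, so that $\Delta\geqslant\Theta$. But $(\Delta-\Theta)+Z\equiv0$. Thus $\Delta=\Theta\in|-K_W|$ and $\kappa=1$. The divisor $D=f_*\Theta\in|-K_X|$ has $\ord_G(D)=T(G)=A(G)+1$.

All curves over $f(G)$ lie in $\Theta$, so there are at most three of them, and $N(G)\leqslant3$. Since $\Delta\geqslant B_W$, every curve with log discrepancy less than $1$ also lies in $\Theta$, and hence over $f(G)$. So all other singular points of $X$ are Du Val.

If $E_i$ is exceptional, then $(K_W+B_W)\cdot E_i=0$ gives $n(E_i)A(E_i)=A(G)+1$. Combining this with \eqref{equation:blow-up}, we see that $A(G)/(A(G)+1)$ is equal to
$$
\frac1{n(E_1)}+\frac1{n(E_2)},\qquad\frac12+\frac1{2n(E_1)}\qquad\text{or}\qquad\frac13+\frac13,
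$$
according as the exceptional branches are $E_1$ and $E_2$, only $E_1$, or none.
\end{proof}

From now on, we assume that $\kappa<1$. A branch $E$ is called \emph{heavy} if $d(E)\geqslant\beta/2$, and \emph{light} otherwise. By \eqref{equation:branch}, every branch with $n(E)\geqslant2$ is heavy. In particular, exceptional branches are heavy. A light branch $C$ is a $(-1)$-curve, and
$$
d(C)=\kappa+\sigma(C).
$$
Thus every branch has coefficient at least $\kappa$.

\begin{lemma}
\label{lemma:heavy}
There are at most two heavy branches.
\end{lemma}

\begin{proof}
Suppose that $E_1$, $E_2$, $E_3$ are heavy, and take $Z$ as in \eqref{equation:Z}. Then $Z\neq0$, since otherwise $\Theta\sim-K_W$ would contain $G$ with coefficient $2>\beta$. The divisor
$$
\frac{2}{1-\kappa}\Big(\Delta-\frac\beta2\Theta\Big)+\frac{1+\kappa}{1-\kappa}Z
$$
is effective and numerically equivalent to $-K_W$. By Lemma~\ref{lemma:coefficient}, any component $E$ of $Z$ satisfies
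$$
\kappa(E)\geqslant\frac{1+\kappa}{1-\kappa}-1>2\kappa.
$$
But $\kappa(E)\leqslant\rho A(E)\leqslant2\kappa$ by \eqref{equation:assumption} and \eqref{equation:half}.
\end{proof}

\begin{lemma}
\label{lemma:light}
Let $C$ be a light branch, and let $C'\neq G$ be a neighbour of $C$. Then $n(C')=2$ and $d(C')\geqslant d(C)/2$.
\end{lemma}

\begin{proof}
Suppose that $n(C')=1$. Then $M=C+C'$ is nef, $K_W\cdot M=-2$ and $G\cdot M=1$. So $(\Delta-\beta G)\cdot M=2-\beta>0$, contrary to Lemma~\ref{lemma:not-big}.

By \eqref{equation:adjunction}, we have $n(C')(1-d(C'))\leqslant2-d(C)$. If $n(C')\geqslant3$, this gives
$$
d(C)\geqslant\kappa+d(C')\geqslant\kappa+\frac{1+d(C)}{3},
$$
so that $d(C)\geqslant(1+3\kappa)/2$ and $C$ is heavy. Hence $n(C')=2$, and the same inequality gives $d(C')\geqslant d(C)/2$.
\end{proof}

All remaining estimates come from the following consequence of Lemma~\ref{lemma:coefficient}. Let $E$ be a component of $\Delta$, and let $\Gamma$ be a $\QQ$-divisor with $0\leqslant\Gamma\leqslant\Delta$ whose support does not contain $E$. Then
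\begin{equation}
\label{equation:exchange}
\Gamma\succeq cE\quad\Longrightarrow\quad\kappa(E)\geqslant d(E)+c-1.
\end{equation}
Note also that if $C$ is a light branch, then $\Phi=G+C$ satisfies the hypotheses of Lemma~\ref{lemma:sections}, and $\Phi\cdot E=1$ for every branch $E\neq C$.

\begin{lemma}
\label{lemma:exchange}
Let $\mathcal{S}$ be a non-empty set of light branches, and let $s$ be the sum of their coefficients. Suppose that $\mathcal{S}$ does not consist of a single branch $C$ with $\sigma(C)=0$. Then
$$
\kappa(E)\geqslant d(E)+\frac s2-1
$$
for every branch $E\notin\mathcal{S}$.
\end{lemma}

\begin{proof}
Write $\mathcal{S}=\{C_1,\ldots,C_m\}$. If $\sigma(C_i)>0$, choose a neighbour $C_i'\neq G$ of $C_i$. It is a $(-2)$-curve by Lemma~\ref{lemma:light}. Apply Lemma~\ref{lemma:sections} with $\Phi=G+C_i$, $S'=E$ and $n=1$, taking either $S=C_j$ for $j\neq i$, or $S=C_i+C_i'$. We obtain
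$$
G+C_i+C_j\succeq E,\qquad G+2C_i+C_i'\succeq E.
$$
If $m=1$, put $\Gamma=\frac s2(G+2C_1+C_1')$. If $m\geqslant2$, put $C_{m+1}=C_1$ and
$$
\Gamma=\sum_{i=1}^m\frac\kappa2\big(G+C_i+C_{i+1}\big)+\sum_{\sigma(C_i)>0}\frac{\sigma(C_i)}2\big(G+2C_i+C_i'\big).
$$
In both cases $\Gamma\succeq\frac s2E$. The coefficient of $C_i$ in $\Gamma$ is $d(C_i)$, that of $C_i'$ is at most $d(C_i)/2\leqslant d(C_i')$, and that of $G$ is $s/2\leqslant\beta$. So $\Gamma\leqslant\Delta$, and \eqref{equation:exchange} applies.
\end{proof}

\begin{lemma}
\label{lemma:three}
There are exactly three branches. Two of them, $R$ and $Q$, are heavy, and the third is a light branch $C$ with $d(C)=\kappa$.
\end{lemma}

\begin{proof}
Suppose that there is at most one heavy branch. Choose a branch $R$ such that all the others are light. Then $\{R\}$ is full. There are at least two other branches, so Lemma~\ref{lemma:exchange} gives
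$$
\kappa(R)\geqslant d(R)+\frac{2+\kappa-d(R)}2-1=\frac{d(R)+\kappa}2\geqslant\kappa.
$$
This contradicts \eqref{equation:full}.

By Lemma~\ref{lemma:heavy}, there are exactly two heavy branches $R$ and $Q$, and $\{R,Q\}$ is full. Let $\mathcal{S}$ be the set of all light branches. If Lemma~\ref{lemma:exchange} applies to $\mathcal{S}$, then
$$
\kappa(R)+\kappa(Q)\geqslant d(R)+d(Q)+s-2=\kappa,
$$
which again contradicts \eqref{equation:full}. So $\mathcal{S}=\{C\}$ and $\sigma(C)=0$.
\end{proof}

Thus we can write $d(R)=1+\eta$ and $d(Q)=1-\eta$. Put $\Phi=G+C$. By Lemma~\ref{lemma:sections}, we have
$$
R+n(R)\Phi\succeq Q,\qquad Q+n(Q)\Phi\succeq R.
$$
Multiplying these by $\kappa/n(R)$ and $\kappa/n(Q)$, respectively, and using \eqref{equation:exchange}, we get
\begin{equation}
\label{equation:RQ}
\kappa(Q)\geqslant\frac{\kappa}{n(R)}-\eta,\qquad\kappa(R)\geqslant\frac{\kappa}{n(Q)}+\eta.
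\end{equation}
Together with \eqref{equation:full}, this shows that $n(R)\geqslant2$ and $n(Q)\geqslant2$.

\begin{lemma}
\label{lemma:type-B}
If $N(G)=1$, then $G$ is of type (B).
\end{lemma}

\begin{proof}
We may assume that $\eta\geqslant0$. Let $E$, $E'$ and $F$ be the images of $R$, $Q$ and $C$ on $\bar X$, and let $q$ be the image of $G$. Then $E$ and $E'$ are negative curves, $F$ is a smooth rational curve with $F^2=0$, and any two of these curves meet only at $q$, transversally. So $(E,E',F)$ is a triple. We have $A(G)=A(E)+A(E')$, and $t(E)>A(E)$ by \eqref{equation:RQ}.

Put $D=f_*\Delta$. Every component of $\pi^*D$ other than $F$ is a negative curve, and only $E$, $E'$ and $F$ can pass through $q$. Hence
$$
T(G)=\mathrm{mult}_q\big(\pi^*D\big)\leqslant t(E,E',F).
$$
The opposite inequality is clear, and $T(G)=A(G)+\kappa<A(G)+1$.
\end{proof}

It remains to exclude the case $N(G)\geqslant2$. In this case, the curve created by the last but one blow up is an exceptional branch with self-intersection $-2$. We may assume that it is $R$. By \eqref{equation:branch} and \eqref{equation:assumption}, we have
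\begin{equation}
\label{equation:R}
\sigma(R)=1-\kappa+2\eta,\qquad\eta\leqslant\kappa(R)<\rho A(R)<\kappa.
\end{equation}

\begin{lemma}
\label{lemma:one-neighbour}
At most one neighbour of $R$ is not a $(-1)$-curve.
\end{lemma}

\begin{proof}
By \eqref{equation:adjunction}, every such neighbour has coefficient at least $d(R)/2$. If there were two, we would have $\sigma(R)\geqslant1+\eta$, contrary to \eqref{equation:R}.
\end{proof}

An exceptional curve other than $G$ that meets $R$ is a component of $\Delta$ by Lemma~\ref{lemma:effective}, and its self-intersection is at most $-2$. So there is at most one such curve. Let $a$ be its log discrepancy if it exists, and put $a=1$ otherwise. Then $A(R)=A(Q)+a$ by \eqref{equation:blow-up}, so that
\begin{equation}
\label{equation:A}
A(G)=2A(Q)+a.
\end{equation}

\begin{lemma}
\label{lemma:deep}
The case $N(G)\geqslant2$ is impossible.
\end{lemma}

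\begin{proof}
If $\eta\leqslant0$, then \eqref{equation:RQ}, \eqref{equation:assumption} and \eqref{equation:A} give
$$
\kappa\leqslant2\kappa(Q)<2\rho A(Q)<\kappa.
$$
Hence $\eta>0$, and $\sigma(R)>0$. By Lemma~\ref{lemma:one-neighbour}, the neighbours of $R$ other than $G$ can be written as $R',R_1,\ldots,R_m$, where $m\geqslant0$ and all $R_i$ are $(-1)$-curves. Then $A(R')=a$. Put $s=\sum d(R_i)$, so that
$$
d(R')=1-\kappa+2\eta-s.
$$

The linear system $|\Phi|$ is a pencil, and $\Phi\cdot R'=0$. So $\Phi\succeq R'$. Applying \eqref{equation:exchange} with $\Gamma=\kappa\Phi$, we get
\begin{equation}
\label{equation:R-prime}
\kappa(R')\geqslant2\eta-s.
\end{equation}

On the other hand, Lemma~\ref{lemma:sections} with $S=R+R_i$ and $n=1$ gives $R+R_i+\Phi\succeq Q$. Put $u=\min\{s,\kappa\}$, and choose rational numbers $0\leqslant u_i\leqslant d(R_i)$ whose sum is $u$. The divisor
$$
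\Gamma=\sum_{i=1}^mu_i\big(R+R_i+\Phi\big)+\frac{\kappa-u}2\big(R+2\Phi\big)
$$
contains $G$ and $C$ with coefficient $\kappa$, and $R$ with coefficient $(\kappa+u)/2\leqslant\kappa$. So $\Gamma\leqslant\Delta$, and \eqref{equation:exchange} gives
\begin{equation}
\label{equation:Q}
\kappa(Q)\geqslant\frac{\kappa+u}2-\eta.
\end{equation}

If $u=\kappa$, then $\kappa(Q)+\kappa(R)\geqslant\kappa$, contrary to \eqref{equation:full}. Thus $u=s$. Now \eqref{equation:R-prime}, \eqref{equation:Q}, \eqref{equation:assumption} and \eqref{equation:A} give
$$
\kappa\leqslant2\kappa(Q)+\kappa(R')<\rho\big(2A(Q)+a\big)=\kappa,
$$
which is absurd.
\end{proof}

This completes the proof of Theorem~\ref{theorem:inequality}.

\section{Negative curves}
\label{section:formula}

In this section we prove Theorem~\ref{theorem:main} and its corollaries.

Let us first check the finiteness claims of Section~\ref{section:intro}. If $C\in\mathcal{N}$ is not $\pi$-exceptional, then
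$$
-K_{\bar X}\cdot C=L\cdot C+B_{\bar X}\cdot C\geqslant L\cdot C>0.
$$
So $C$ is a $(-1)$-curve with $0<L\cdot C\leqslant1$. Similarly, $0\leqslant L\cdot F\leqslant2$ for the class $F$ of any triple. As $L^2>0$, the Hodge index theorem leaves finitely many possibilities for $C$ and $F$.

\begin{lemma}
\label{lemma:upper-bound}
One has $\lct(X)\leqslant\lambda(X)$.
\end{lemma}

\begin{proof}
We know that $T(E)=t(E)$ for $E\in\mathcal{N}$. Let $(E,E',F)$ be a triple, put $q=E\cap E'$, and let $G$ be the exceptional curve of the blow up of $q$. Then $A(G)\leqslant A(E)+A(E')$, because $B_{\bar X}$ is effective. By the Riemann--Roch theorem we have $h^0(F)\geqslant2$, so some member of $|F|$ passes through $q$. Hence $T(G)\geqslant t(E,E',F)$.
\end{proof}

\begin{lemma}
\label{lemma:curves}
Let $G$ be a curve on $\bar X$ with $T(G)>A(G)$. Then there is $E\in\mathcal{N}$ such that $T(E)/A(E)\geqslant T(G)/A(G)$.
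\end{lemma}

\begin{proof}
We use induction on the degree of $G$ with respect to a fixed ample divisor. We may assume that $G^2\geqslant0$, so that $A(G)=1$. By Lemma~\ref{lemma:forest}, the curve $G$ is smooth and rational. Hence $|G|$ is base point free, and $h^0(G)=G^2+2$.

We claim that some member of $|G|$ is not a prime divisor. If $G^2\geqslant2$, take a member that is singular at a given point; it is not prime, since its arithmetic genus is $0$. If $G^2\leqslant1$, then $|G|$ defines a $\PP^1$-fibration or a birational morphism to $\PP^2$, and the claim follows from $\mathrm{rk}\,\Pic(\bar X)\geqslant3$.

Any component $G'$ of this member has smaller degree than $G$, and it satisfies $T(G')\geqslant T(G)$ and $A(G')\leqslant1$. So we can apply the induction hypothesis to $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:upper-bound}, we have $\lct(X)\leqslant\min\{\lct_1(X),\lambda(X)\}$. This proves the formula if $\lct(X)\geqslant1$. Suppose that $\lct(X)<1$.

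Let $G$ be a prime divisor over $X$ with $T(G)>A(G)$. If $N(G)\geqslant1$, then every curve $E\neq G$ on $W_G$ has $N(E)<N(G)$. By Theorem~\ref{theorem:inequality}, Lemma~\ref{lemma:curves} and induction on $N(G)$, there is a divisor $G'$ of type (A), (B) or (C) such that
$$
\frac{A(G')}{T(G')}\leqslant\frac{A(G)}{T(G)}.
$$
There are finitely many divisors of types (A) and (B). On divisors of type (C), the log discrepancy takes finitely many values by \eqref{equation:blow-up}, and so does the ratio $A/T$. Therefore $\lct(X)=A(G')/T(G')$ for a divisor $G'$ of one of the three types. This number is at least $\lambda(X)$ for types (A) and (B), and at least $\lct_1(X)$ for type (C).
\end{proof}

Corollary~\ref{corollary:anticanonical} follows, because $\lct_1(X)\leqslant1$ if $|-K_X|\neq\varnothing$. Corollary~\ref{corollary:weakly-exceptional} follows from the description of the three types.

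\begin{proof}[Proof of Corollary~\ref{corollary:lattice}]
The given data determine $B_{\bar X}$ and $L$. Every class $e$ with $e^2=K_{\bar X}\cdot e=-1$ and $0<L\cdot e\leqslant1$ is effective by the Riemann--Roch theorem. These finitely many classes and the $\pi$-exceptional curves include all curves in $\mathcal{N}$, so they generate the effective cone. Hence the data determine this cone, the classes of the curves in $\mathcal{N}$, the nef cone and the triples. So they determine $\lambda(X)$.

The data are locally constant in an equisingular family. If $X$ has two singular points that are not Du Val, then type (C) does not occur, so that $\min\{\lct(X),1\}=\min\{\lambda(X),1\}$.
\end{proof}

\section{Pencils}
\label{section:pencils}

In this section we prove Theorem~\ref{theorem:pencils}. Put $\alpha=\lct(X)$, so that $1/2<\alpha<1$.

The infimum that defines $\lct_{n,2}(X)$ is attained if it is finite (see \cite[Remark~1.8]{CK}). So, if the theorem fails, there is a pencil $\mathcal{B}\subset|-nK_X|$ with $\mathrm{c}(X,\frac1n\mathcal{B})=\alpha$. Let $G$ be a prime divisor that computes this threshold. Then
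$$
\frac1n\ord_G(\mathcal{B})=\frac{A(G)}\alpha=T(G)>A(G).
$$
Put $W=W_G$ and $\beta=1+\kappa(G)$. Let $D$ be a general member of $\mathcal{B}$. By Lemma~\ref{lemma:effective}, the divisor $\Delta=B_W+\frac1nf^*D$ is effective, so it is maximal.

\begin{lemma}
\label{lemma:fibration}
One has $\beta=2$. There is a $\PP^1$-fibration $W\to\PP^1$ such that $G$ is a section and $\Delta-2G$ is contained in fibres.
\end{lemma}

\begin{proof}
Let $M$ be the mobile part of $f^*D$. Then $M$ is nef, and $\Delta-\beta G\geqslant\frac1nM$. By Lemma~\ref{lemma:not-big}, we have $(\Delta-\beta G)\cdot M=0$, and hence $M^2=0$. So $M$ is a sum of fibres of a fibration $W\to\PP^1$ with connected fibres, and $\Delta-\beta G$ is vertical.

Let $F$ be a general fibre. Since $-K_W$ is big, we have $K_W\cdot F<0$. Thus $F\cong\PP^1$ and $\beta\,G\cdot F=2$. As $\beta>1$, we get $G\cdot F=1$ and $\beta=2$.
\end{proof}

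Hence $\kappa(G)=1$ and $A(G)=\alpha/(1-\alpha)>1$. In particular $N(G)\geqslant1$, and $G$ is a $(-1)$-curve. Write
$$
\Delta\equiv2G+\epsilon F+\Gamma,
$$
where $\Gamma$ is effective and vertical, and its support contains no whole fibre. Here $\epsilon>0$, because $M\neq0$. Intersecting with $G$, we get $\epsilon+\Gamma\cdot G=3$.

Let $E$ be a negative vertical curve that meets $G$, and let $d$ be its coefficient in $\Gamma$. Then $(K_W+\Delta)\cdot E=0$ gives $-E^2(1-d)\leqslant0$, so that $d\geqslant1$. As $\Gamma\cdot G<3$, there are at most two such curves. By Lemma~\ref{lemma:effective}, every exceptional curve that meets $G$ is one of them.

Choose two distinct vertical curves $E_1$ and $E_2$ that meet $G$ and include all the negative ones. Let $d_1$ and $d_2$ be their coefficients in $\Gamma$. Then $d_1+d_2=3-\epsilon$, and $A(E_1)+A(E_2)=A(G)$ by \eqref{equation:blow-up}. Since $F\succeq E_i$, Lemma~\ref{lemma:coefficient} gives $\kappa(E_i)\geqslant d_i+\epsilon-1$. Therefore
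$$
1+\epsilon\leqslant\kappa(E_1)+\kappa(E_2)\leqslant\Big(\frac1\alpha-1\Big)\big(A(E_1)+A(E_2)\big)=1.
$$
This contradiction proves Theorem~\ref{theorem:pencils}.

\section{One singular point of type $\frac1n(1,1)$}
\label{section:examples}

Fix $n\geqslant4$. In both examples below, $\bar X$ has a single $\pi$-exceptional curve $E$, with $E^2=-n$ and $A(E)=2/n$. Every divisor $G$ with $N(G)\geqslant1$ has $A(G)>1$. So divisors of types (B) and (C) have $A(G)/T(G)>1/2$.

\begin{example}
Let $\bar X$ be the blow up of $n+4$ distinct points on a smooth conic in $\PP^2$, and let $E$ be the proper transform of the conic. Let $H$ be the class of a line, and let $e_1,\ldots,e_{n+4}$ be the curves over the blown up points. Then
$$
-K_{\bar X}\sim H+E,\qquad L\equiv H+\frac2nE,\qquad L^2=1+\frac4n,
$$
and contracting $E$ gives a del Pezzo orbifold $X$. We claim that
$$
\lct(X)=\frac4{n+4}.
$$

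Intersecting with $H$, we get $t(E)\leqslant1/2+2/n$. Equality holds, because $2H\sim E+\sum e_i$. So $A(E)/t(E)=4/(n+4)\leqslant1/2$. Intersecting with the nef class $H-e_i$, we get $t(e_i)\leqslant1+2/n$. Every other $(-1)$-curve $C$ has $L\cdot C=1$, so that $t(C)\leqslant L^2\leqslant2$. The claim now follows from Theorem~\ref{theorem:main}.
\end{example}

\begin{example}
Take a smooth curve of bidegree $(1,2)$ in $\PP^1\times\PP^1$, and let $F$ be a fibre of the projection that has degree $2$ on it. Blow up $n+4$ points of this curve that lie in distinct fibres. Let $\bar X$ be the resulting surface, and let $E$ be the proper transform of the curve. Then
$$
-K_{\bar X}\sim F+E,\qquad L\equiv F+\frac2nE,\qquad L^2=\frac4n,
$$
and contracting $E$ gives a del Pezzo orbifold $X$. We claim that
$$
\lct(X)=\left\{\aligned
&\frac{n+2}{2n+2}\ \text{if a ramification point of the curve is blown up},\\
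&\frac{n+4}{2n+4}\ \text{otherwise}.
\endaligned\right.
$$

Intersecting with $F$, we get $t(E)\leqslant2/n=A(E)$. Let $C$ be a $(-1)$-curve. If $F\cdot C=1$, then $L\cdot C=1$ and $t(C)\leqslant L^2\leqslant1$. Otherwise there is a singular fibre $C+C'$. Write $L\equiv xC+x'C'+zE+\Omega$, where $\Omega$ is effective and contains none of $C$, $C'$, $E$. Intersecting with $F$, $E$ and $C'$, we get
$$
z\leqslant\frac2n,\qquad x+x'\leqslant nz,\qquad x-x'+z\leqslant\frac2n,
$$
which gives $x\leqslant1$. Thus $t(C)\leqslant1$ for all $(-1)$-curves.

The members of $|-K_X|$ are the images of the fibres. A smooth fibre tangent to $E$ gives the threshold $(n+4)/(2n+4)$. A singular fibre whose node lies on $E$ gives $(n+2)/(2n+2)$. All other fibres give $1$. So $\lct(X)<1$, and by the bounds above it is not attained by a divisor of type (A) or (B). Hence $\lct(X)=\lct_1(X)$, which proves the claim.

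For $n=4$, these are del Pezzo surfaces of degree one whose singular point is not Du Val, and their $\alpha$-invariants are $3/5$ and $2/3$.
\end{example}

\end{document}
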